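\documentclass[12pt]{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\F{{\mathcal F}}
\def\out{{\rm out}}

\begin{document}

\title{Clustered coloring of $k$-planar graphs and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coloring of a graph has bounded clustering if its monochromatic components have bounded size. We prove that graphs drawn in a fixed surface with a bounded number of crossings on each edge are 4-colorable with bounded clustering. Four colors are necessary even without crossings, so this determines the clustered chromatic number of these graphs and answers a question of Liu and Wood.

More generally, the clustered version of Hadwiger's conjecture remains true after adding short paths of bounded congestion as new edges: for $h\ge4$, all graphs obtained in this way from $K_h$-minor free graphs are $(h-1)$-colorable with bounded clustering, although they can have arbitrarily large complete minors. The main tool is a lemma that glues covers witnessing asymptotic dimension along a tree-decomposition of bounded adhesion, while lowering the dimension on a prescribed set of vertices.
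\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and simple. A coloring of the vertices of a graph has {\it clustering} $\eta$ if every connected monochromatic subgraph has at most $\eta$ vertices. The {\it clustered chromatic number} of a class is the least $q$ for which there is an $\eta$ such that all members of the class are $q$-colorable with clustering $\eta$. We refer to \cite{w} for a survey.

Planar graphs are not 3-colorable with bounded clustering \cite{adov,kmrv}, and Dvo\v{r}\'ak and Norin \cite{dn} proved that four colors suffice on every fixed surface. Our starting point is the effect of crossings. A graph is {\it $(g,k)$-planar} if it has a drawing in a surface of Euler genus at most $g$ with at most $k$ crossings on each edge, where no three edges cross at one point. For $g=0$ it is called {\it $k$-planar}.

Wood \cite{w} showed that $(g,k)$-planar graphs are 12-colorable with bounded clustering. Liu and Wood \cite{lw_layer} reduced the number of colors to 5 and left the last step open.

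\begin{question}[\cite{lw_layer}]\label{question}
Is every $(g,k)$-planar graph 4-colorable with clustering bounded by a function of $g$ and $k$?
\end{question}

The methods known for surfaces do not apply directly. The argument of \cite{dn} needs fewer than four edges per vertex, whereas $k$-planar graphs can be arbitrarily dense as $k$ grows. Results about excluded minors do not apply either, since every graph is a minor of a 1-planar graph. We answer Question \ref{question} affirmatively.

\begin{theorem}\label{gk_intro}
For all nonnegative integers $g$ and $k$, the clustered chromatic number of the class of $(g,k)$-planar graphs is 4.
\end{theorem}

As far as we know, this is new even for 1-planar graphs.

The proof uses little about drawings. Let $k$ be a positive integer. A graph $G$ is a {\it $k$-shortcut graph over} a graph $H$ if $V(G)\subseteq V(H)$ and each edge $e$ of $G$ can be assigned a path $P_e$ of $H$ between the ends of $e$ such that
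\begin{itemize}
\item every $P_e$ has length at most $k$, and
\item every vertex of $H$ is an internal vertex of $P_e$ for at most $k$ edges $e$.
\end{itemize}
This is a one-parameter form of the shortcut systems of Dujmovi\'c, Morin and Wood \cite{dmw_short}. Placing a vertex at each crossing shows that a $(g,k)$-planar graph is a $(k+2)$-shortcut graph over a graph of Euler genus at most $g$.

Dujmovi\'c, Esperet, Morin and Wood \cite{demw} proved that $K_h$-minor free graphs are $(h-1)$-colorable with bounded clustering, a result announced earlier in \cite{dn}. The number of colors is optimal \cite{ekkos}. We show that shortcuts cost no additional color.

\begin{theorem}\label{hadwiger_intro}
For all integers $h\ge4$ and $k\ge1$, the class of $k$-shortcut graphs over $K_h$-minor free graphs has clustered chromatic number $h-1$.
\end{theorem}

Both theorems are special cases of our main result. Let $I_s+P_t$ be the graph obtained from a path on $t$ vertices by adding $s$ pairwise nonadjacent vertices, each adjacent to the whole path.

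\begin{theorem}\label{main_intro}
For all integers $q\ge3$, $t\ge1$ and $k\ge1$ there exists $\eta$ with the following property. If neither $K_{q,t}$ nor $I_{q-1}+P_t$ is a minor of $H$, then every $k$-shortcut graph over $H$ is $q$-colorable with clustering $\eta$.
\end{theorem}

This pair of excluded minors comes from \cite{dn}, where graphs of bounded tree-width are treated. For $k=1$, the graph to be colored is a subgraph of $H$, and the statement is a form of a theorem of \cite{demw}. The case $k\ge2$ is the new one. We do not use the results of \cite{demw}, so we also obtain a different and short proof of the case $k=1$.

Here is one more consequence. In a {\it $(g,d)$-map graph}, the vertices are some of the faces of a graph embedded in a surface of Euler genus at most $g$. Two of these faces are adjacent when they share a vertex, and no vertex is incident with more than $d$ of them.

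\begin{corollary}\label{map_intro}
For all $g$ and $d$, the $(g,d)$-map graphs are 4-colorable with bounded clustering.
\end{corollary}

Our approach comes from asymptotic dimension. Liu \cite{liu} (see also \cite{bbeglps}) proved that proper minor-closed classes have asymptotic dimension at most 2, and that classes of bounded tree-width have asymptotic dimension at most 1. As noted there, such bounds give clustered colorings when the maximum degree is bounded. We first observe that a bound on the degree can be replaced by an excluded complete bipartite subgraph. (Definitions are given in Sections \ref{sec:safe} and \ref{sec:common}.)

\begin{theorem}\label{sd_intro}
Let $\F$ be a class that is closed under subgraphs, has bounded expansion, and has asymptotic dimension at most $d$. For all positive integers $s$ and $t$, the graphs in $\F$ with no $K_{s,t}$ subgraph are $(s+d)$-colorable with bounded clustering.
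\end{theorem}

Together with the dimension bounds of \cite{liu}, this recovers three theorems of Liu and Wood \cite{lw_layer,lw_minor} on graphs with no $K_{s,t}$ subgraph: $s+1$ colors suffice for bounded tree-width, and $s+2$ colors suffice for bounded layered tree-width or an excluded minor. In particular it recovers the bound of 5 for $(g,k)$-planar graphs.

To save the last color we use the idea behind Liu's proof, which is to pass through a tree-decomposition of bounded adhesion while protecting each small separator by layers that stop the colors one at a time. Our version is Lemma \ref{gluing}. It shows that a set meeting every bag in a bounded number of vertices can be treated as 1-dimensional inside a 2-dimensional graph.

We make no attempt to estimate the clustering, and we make no claim about list-coloring.

\section{Proof sketch and organization of the paper}

\subsection{Two kinds of edges}

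We split the edges of $G$ into a subgraph $B$ of bounded degree and a remainder, and we order the vertices. The vertices are then colored greedily from last to first. Each vertex $v$ avoids the colors on the set $\out(v)$ of its later neighbors in the remainder, so all monochromatic edges lie in $B$. Splitting off a bounded-degree graph in this way is the method used for defective coloring in \cite{ekkos,oow}, and a related structure appears in \cite{lw_quasi}.

To control the components in $B$, we decide in advance which colors are {\it safe} at each vertex, so that any choice of safe colors has bounded clustering in $B$. A classical trick from dimension theory shows that, in asymptotic dimension $d$, all but $d$ colors can be made safe at every vertex. This is done in Section \ref{sec:safe}, and it leads to Theorem \ref{sd_intro}.

\subsection{Saving the last colors}

In Theorem \ref{main_intro} the dimension is 2, so this argument handles the vertices with $|\out(v)|\le q-3$. Larger sets $\out(v)$ are needed only when many vertices have the same neighbors. In Section \ref{sec:common} we use the excluded minors to limit such sets of common neighbors:
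\begin{itemize}
\item $q$ vertices have few common neighbors;
\item $q-1$ vertices have few common neighbors in each component left by their deletion;
\item $q-2$ vertices have few common neighbors in each highly connected set.
\end{itemize}

Fix a tree-decomposition of bounded adhesion whose bags are highly connected. In Section \ref{sec:order} we choose $B$ and the order so that each component of $B$ has few vertices with $|\out(v)|=q-1$, and has few vertices with $|\out(v)|=q-2$ in each bag. At the former vertices we may declare every color safe. At the latter, the gluing lemma of Section \ref{sec:glue} makes all but one color safe. The theorems are deduced in Section \ref{sec:app}.

\section{Asymptotic dimension and safe colors}\label{sec:safe}

A {\it scheme} for a graph $G$ consists of a linear order of $V(G)$ and a spanning subgraph $B$ of $G$. Given a scheme, $\out(v)$ denotes the set of neighbors of $v$ in $G-E(B)$ that come after $v$. We write $[q]=\{1,\dots,q\}$.

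\begin{lemma}\label{greedy}
Fix a scheme for $G$, and let $S_1,\dots,S_q\subseteq V(G)$. Suppose that every component of every $B[S_i]$ has at most $\eta$ vertices, and that every vertex $v$ belongs to more than $|\out(v)|$ of the sets $S_i$. Then $G$ is $q$-colorable with clustering $\eta$.
\end{lemma}

\begin{proof}
Going through the order backwards, give each vertex $v$ a color $i$ such that $v\in S_i$ and no vertex of $\out(v)$ has color $i$. No edge outside $B$ is monochromatic. So a connected subgraph of color $i$ lies in $B[S_i]$.
\end{proof}

Let $A\subseteq V(G)$ and let $\ell$ be a positive integer. Join two vertices of $A$ when their distance in $G$ is at most $\ell$. The vertex-sets of the components of the resulting graph are the {\it $\ell$-components} of $A$. The {\it weak diameter} of a set is the largest distance in $G$ between two of its vertices.

A class $\F$ has {\it asymptotic dimension at most $d$} if for every $\ell$ there is an $N$ such that the vertex-set of each $G\in\F$ is a union of $d+1$ sets whose $\ell$-components have weak diameter at most $N$.

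\begin{theorem}[\cite{liu,bbeglps}]\label{asdim}
For every graph $J$, the class of $J$-minor free graphs has asymptotic dimension at most 2.
\end{theorem}

The next lemma is known. It goes back to Ostrand \cite{o} and appears for asymptotic dimension in \cite{bdlm}. We include the proof for completeness.

\begin{lemma}\label{ostrand}
Let $\F$ have asymptotic dimension at most $d$, and let $m\ge d+1$. For every $\ell$ there is an $N$ such that each $G\in\F$ has sets $A_1,\dots,A_m\subseteq V(G)$ with the following properties: every vertex is in at least $m-d$ of them, and all their $\ell$-components have weak diameter at most $N$.
\end{lemma}

\begin{proof}
The case $m=d+1$ is the definition. To pass from $m$ to $m+1$, take sets $A_1,\dots,A_m$ and a bound $N$ for the scale $3\ell$. For $i\in[m]$, let $A_i'$ consist of the vertices at distance at most $\ell$ from $A_i$. Let $A'_{m+1}$ consist of the vertices that lie in exactly $m-d$ of $A_1',\dots,A_m'$. Then every vertex is in at least $m+1-d$ of the new sets.

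For $i\in[m]$, each $\ell$-component of $A_i'$ lies within distance $\ell$ of a single $3\ell$-component of $A_i$. So its weak diameter is at most $N+2\ell$.

For $v\in A'_{m+1}$, the sets $\{i\in[m]:v\in A_i\}$ and $\{i\in[m]:v\in A_i'\}$ coincide. Call this nonempty set $L(v)$. If $u,v\in A'_{m+1}$ are at distance at most $\ell$, then $L(u)\subseteq L(v)$ and $L(v)\subseteq L(u)$. Hence each $\ell$-component of $A'_{m+1}$ is contained in an $\ell$-component of some $A_i$.
\end{proof}

Let $f:{\mathbb N}\to{\mathbb N}$. We call a graph $B$ {\it $(q,f)$-coverable} if for every $\ell$ there are sets $A_1,\dots,A_q\subseteq V(B)$ such that every vertex is in at least $q-2$ of them and each of their $\ell$-components has at most $f(\ell)$ vertices.

\begin{lemma}\label{coverable}
For all $q\ge3$ and $t,k,D$ there is a function $f$ such that every $k$-shortcut graph $B$ of maximum degree at most $D$ over a $K_{q,t}$-minor free graph is $(q,f)$-coverable.
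\end{lemma}

\begin{proof}
Let $H_B$ be the union of $V(B)$ and the paths $P_e$ for $e\in E(B)$. It is $K_{q,t}$-minor free and has maximum degree at most $D+2k$. By Theorem \ref{asdim}, we may apply Lemma \ref{ostrand} to $H_B$ with $d=2$, $m=q$ and scale $k\ell$. Intersect the resulting sets with $V(B)$.

Vertices at distance at most $\ell$ in $B$ are at distance at most $k\ell$ in $H_B$. So each $\ell$-component in $B$ has weak diameter at most $N$ in $H_B$, and therefore has at most $(D+2k+1)^N$ vertices.
\end{proof}

\section{Common neighbors}\label{sec:common}

A class has {\it bounded expansion} if, for each $r$, the graphs obtained from subgraphs of its members by contracting disjoint connected subgraphs of radius at most $r$ have bounded average degree. Proper minor-closed classes have bounded expansion. The property is preserved by taking strong products with a fixed complete graph and by taking minors of bounded depth \cite{no}.

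If $G$ is a $k$-shortcut graph over $H$, then the strong product of $H$ and $K_{k+1}$ contains a subdivision of $G$ in which each edge is subdivided fewer than $k$ times. Indeed, each path $P_e$ can use its own copies of its internal vertices. Thus the $k$-shortcut graphs over a proper minor-closed class have bounded expansion.

\begin{theorem}[\cite{no,gaj}]\label{sparse}
For every class of bounded expansion there is an integer $C\ge1$ such that every subgraph $R$ of a member of the class satisfies the following.
\begin{enumerate}
\item $|E(R)|\le C|V(R)|$.
\item For every $X\subseteq V(R)$, the sets $N_R(v)\cap X$ with $v\in V(R)-X$ take at most $C|X|$ different nonempty values.
\end{enumerate}
\end{theorem}

Given an integer $D$, a vertex of $R$ is {\it heavy} if its degree in $R$ exceeds $D$, and {\it light} otherwise. For a vertex-set $Y$, we write $N_R(Y)$ for the set of vertices outside $Y$ with a neighbor in $Y$.

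\begin{lemma}\label{twins}
Let $C$ and $R$ be as in Theorem \ref{sparse}, let $q\ge0$ and $N\ge1$, and let $D=2C(q+1)(NC+1)$. Suppose that $R$ has no isolated vertex and no edge with two light ends. If $Y\subseteq V(R)$ contains a heavy vertex and $|N_R(Y)|\le q$, then $Y$ contains $N$ light vertices with the same neighborhood in $R$.
\end{lemma}

\begin{proof}
Let $Y$ have $x\ge1$ heavy vertices and $y$ light vertices. Let $X$ consist of $N_R(Y)$ and the heavy vertices of $Y$, so $|X|\le(q+1)x$. Counting the edges of $R[X\cup Y]$ gives
\[
Dx/2\le C\bigl(y+(q+1)x\bigr).
\]
Hence $y\ge NC(q+1)x\ge NC|X|$. The neighborhood of each light vertex of $Y$ is a nonempty subset of $X$. There are at most $C|X|$ such neighborhoods, so one occurs $N$ times.
\end{proof}

A {\it tree-decomposition} of $G$ consists of a tree $T$ and {\it bags} $X_x\subseteq V(G)$ for $x\in V(T)$, such that each edge has both ends in some bag, and the nodes whose bags contain a given vertex form a nonempty subtree. We always root $T$. The {\it adhesion set} of a node is the intersection of its bag with the bag of its parent, and is empty for the root. The {\it adhesion} of the decomposition is the largest size of an adhesion set.

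A set $X\subseteq V(G)$ is {\it $\theta$-unbreakable} if there is no partition $(A,Z,A')$ of $V(G)$ such that $|Z|\le\theta$, no edge joins $A$ to $A'$, and each of $A,A'$ contains more than $\theta$ vertices of $X$. We need two known results. The first is due to Cygan et al.

\begin{theorem}[\cite{cygan}]\label{unbreakable}
For every positive integer $\theta$, every graph has a tree-decomposition of adhesion at most $\theta$ in which every bag is $\theta$-unbreakable.
\end{theorem}

The second was derived by Hodor, La, Micek and Rambaud from the work of Marx, Seymour and Wollan \cite{msw}.

\begin{theorem}[\cite{hlmr}]\label{rooted}
For every plane graph $J$ there is an integer $w$ such that, for every graph $H$ and $S\subseteq V(H)$, one of the following holds.
\begin{enumerate}
\item $H$ has a $J$-minor in which the branch set of every vertex on the outer face of $J$ meets $S$.
\item Some induced subgraph $H_0$ of $H$ containing $S$ has a tree-decomposition with bags of size at most $w+1$, such that the neighborhood of each component of $H-V(H_0)$ is contained in a bag.
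\end{enumerate}
\end{theorem}

In the second outcome, some bag $Z$ has the property that every component of $H-Z$ contains at most $|S|/2$ vertices of $S$. This is the usual balanced separator argument, applied after adding a leaf bag for each component of $H-V(H_0)$ and its neighborhood. These leaf bags bring no new vertex of $S$, so the separating bag can be chosen among the original ones.

The following lemma is the only place where the minor $I_{q-1}+P_t$ is used.

\begin{lemma}\label{common}
For all $q\ge3$, $t\ge3$ and $k\ge1$ there are positive integers $b$ and $\theta$ with the following property. Let $H$ have no $K_{q,t}$-minor and no $(I_{q-1}+P_t)$-minor, let $G$ be a $k$-shortcut graph over $H$, and let $U\subseteq V(G)$.
\begin{enumerate}
\item If $|U|=q$, then $U$ has at most $b$ common neighbors in $G$.
\item If $|U|=q-1$, then each component of $G-U$ contains at most $b$ common neighbors of $U$.
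\item If $|U|=q-2$, then each $\theta$-unbreakable set of $G$ contains at most $b$ common neighbors of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be given by Theorem \ref{rooted} for the fan $I_1+P_t$, drawn with all its vertices on the outer face. Define
\[
\theta=(2k+1)\bigl(q+kq(w+1)\bigr),\qquad n=\max\{t^2,6\theta+1\},
\]
\[
n'=n(k^2q+1)+kq,\qquad b=(kq+1)n'.
\]

Let $1\le|U|\le q$. Call an edge $e$ of $G$ {\it blocked} if $P_e$ has an internal vertex in $U$. At most $kq$ edges are blocked. If $v$ is a common neighbor of $U$ and no edge from $v$ to $U$ is blocked, let
\[
Q_v=\bigcup_{u\in U}(P_{uv}-u).
\]
This is a connected subgraph of $H-U$ with at most $kq$ vertices. It contains $v$, and it contains a neighbor in $H$ of each vertex of $U$.

A vertex of $H$ lies in at most $k+1$ of the graphs $Q_v$, so each $Q_v$ meets at most $k^2q$ others. Consequently, any set of $n'$ common neighbors of $U$ has a subset $S$ of size $n$ for which the graphs $Q_v$ $(v\in S)$ are defined and pairwise disjoint. For such an $S$, let $H'$ be obtained from $H-U$ by contracting each $Q_v$ to the vertex $v$. Adding $U$ to $H'$, with all edges between $U$ and $S$, gives a minor of $H$.

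Statement 1 follows at once, since $n\ge t$.

Suppose that Statement 2 fails for some component of $G-U$. Deleting the blocked edges splits it into at most $kq+1$ connected pieces, and each piece lies in one component of $H-U$. So we can choose $S$ inside one component of $H'$. Let $T$ be a minimal tree in $H'$ containing $S$; its leaves are in $S$.

If $T$ has at least $t$ leaves, then contracting its other vertices to a single vertex gives a $K_{q,t}$-minor of $H$. Otherwise $T$ is a union of fewer than $t$ paths, and one of them contains at least $t$ vertices of $S$. This gives an $(I_{q-1}+P_t)$-minor of $H$. Both cases are impossible.

Suppose that Statement 3 fails, and choose $S$ inside the unbreakable set. Apply Theorem \ref{rooted} to $H'$ and $S$. In the first outcome, the fan and $U$ give an $(I_{q-1}+P_t)$-minor of $H$. So there is a set $Z'$ of at most $w+1$ vertices such that each component of $H'-Z'$ contains at most $n/2$ vertices of $S$.

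Undo the contractions in $Z'$ and add $U$. We obtain $Z\subseteq V(H)$ with $|Z|\le q+kq(w+1)$ such that each component of $H-Z$ contains at most $n/2$ vertices of $S$. Let $Z_G$ consist of $Z\cap V(G)$ and the ends of all edges $e$ for which $P_e$ has an internal vertex in $Z$. Then $|Z_G|\le\theta$, and each component of $G-Z_G$ lies in a component of $H-Z$.

Take a minimal union $A$ of components of $G-Z_G$ that contains more than $\theta$ vertices of $S$. It contains at most $\theta+n/2$ of them. The other components therefore contain at least $n/2-2\theta>\theta$ vertices of $S$. This contradicts unbreakability.
\end{proof}

\section{Gluing safe sets along a tree}\label{sec:glue}

The shells in the next proof play the role of the buffer layers in \cite{liu}. Since the degree is bounded, they have bounded size, as in the construction of tree-partitions in \cite{do}. The bags, on the other hand, may be arbitrarily large.

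\begin{lemma}\label{gluing}
For all positive integers $q\ge3$, $D$, $\theta$, $b$ and every function $f$, there exists $\eta$ with the following property. Let $B$ be a $(q,f)$-coverable graph of maximum degree at most $D$. Suppose that $B$ has a tree-decomposition of adhesion at most $\theta$, and that $M\subseteq V(B)$ has at most $b$ vertices in each bag. Then there are $S_1,\dots,S_q\subseteq V(B)$ such that
\begin{enumerate}
\item every vertex is in at least $q-2$ of the sets,
\item every vertex of $M$ is in at least $q-1$ of the sets, and
\item every component of every $B[S_i]$ has at most $\eta$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the rooted tree of the decomposition, and put $z=2\theta(D+1)^{q+1}+1$. We recursively define nonempty connected vertex-sets, called {\it regions}, each with at most $2\theta$ neighbors in $B$. The initial regions are the components of $B$.

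Let $R$ be a region. For $j\ge1$, let $R_j$ be the set of vertices of $R$ at distance exactly $j$ from $N_B(R)$ in $B[R\cup N_B(R)]$. We call $R_1,\dots,R_q$ the {\it shells} of $R$. They are empty if $R$ is an initial region.

Let $Z$ consist of $N_B(R)\cup R_1\cup\dots\cup R_{q+1}$ and one arbitrary vertex of $R$. Then $|Z|\le z$. For each vertex of $Z$, choose a node whose bag contains it. Close this set of nodes under taking lowest common ancestors, and call the result $L$. We have $|L|\le2z$, and each component of $T-L$ is adjacent to at most two nodes of $L$.

Let $X$ be the union of the bags of the nodes in $L$. The {\it core} of $R$ is
\[
K_R=(R\cap X)-(R_1\cup\dots\cup R_q).
\]
It contains at most $2zb$ vertices of $M$. The {\it children} of $R$ are the vertex-sets of the components of $B[R-X]$. They are proper subsets of $R$.

\medskip
\noindent{\bf Claim 1:} Every child $R'$ of $R$ satisfies $|N_B(R')|\le2\theta$ and $N_B(R')\subseteq K_R$.

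\noindent{\bf Proof of Claim 1:}
Since $N_B(R)\subseteq X$, the set $R'$ is a component of $B-X$. So all nodes whose bags meet $R'$ lie in one component $T'$ of $T-L$. A neighbor of $R'$ occurs both in a bag of $T'$ and in a bag of $L$. Hence it belongs to the adhesion set corresponding to one of the at most two edges leaving $T'$. This proves the first assertion.

A vertex of $R$ with a neighbor in $N_B(R)$ or in a shell of $R$ belongs to $R_1\cup\dots\cup R_{q+1}\subseteq X$. This proves the second.
$\Box$
\medskip

We declare the children to be regions and continue. When the recursion ends, the shells and cores of all regions partition $V(B)$.

Take sets $A_1,\dots,A_q$ witnessing that $B$ is $(q,f)$-coverable at the scale $z+1$. Define $S_1,\dots,S_q$ as follows.
\begin{itemize}
\item A vertex in a shell $R_j$ belongs to $S_i$ exactly when $i\ne j$.
\item A vertex of $M$ in a core belongs to every $S_i$.
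\item Any other vertex in a core belongs to $S_i$ exactly when it belongs to $A_i$.
\end{itemize}
Statements 1 and 2 hold by construction.

Fix $i\in[q]$. The {\it territory} of a region $R$ is the union of $K_R$, the shells $R_j$ with $j>i$, and the shells $R'_j$ with $j<i$ of all children $R'$ of $R$. Every vertex of $S_i$ lies in exactly one territory.

\medskip
\noindent{\bf Claim 2:} The ends of every edge $uv$ of $B[S_i]$ lie in the same territory.

\noindent{\bf Proof of Claim 2:}
Let $R$ be the smallest region containing $u$ and $v$. If $v$ is in a child $R'$ of $R$, then $u\in N_B(R')\subseteq K_R$ and $v\in R'_1$. Since $v\in S_i$, we have $i>1$, and both vertices are in the territory of $R$.

By symmetry, we may now assume that both ends lie in the core or in shells of $R$. If both are in the core, there is nothing to prove. If one is in the core and the other is in $R_j$, then $j=q$ and $i<q$, so both are in the territory of $R$. If they are in $R_j$ and $R_{j'}$, then $|j-j'|\le1$ and $i\notin\{j,j'\}$. So $j$ and $j'$ lie on the same side of $i$.
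$\Box$
\medskip

Let $W$ be a component of $B[S_i]$. By Claim 2, it lies in the territory of some region $R$. Let $E$ be the set of vertices of $W$ that are in a shell of $R$ or in $M\cap K_R$. Then $|E|\le z+2zb$.

Consider a component $W'$ of $W-E$. Each of its vertices lies in $A_i\cap K_R$ or in a shell of a child of $R$. The shells of one child have at most $z$ vertices in total, and there are no edges between different children.

If $W'$ misses $K_R$, then it has at most $z$ vertices. Otherwise, along any path of $W'$, successive vertices of $K_R$ are at distance at most $z+1$. So $V(W')\cap K_R$ lies in one $(z+1)$-component of $A_i$, and has at most $f(z+1)$ vertices. Each of these has neighbors in at most $D$ children. In both cases $W'$ has at most
\[
p=z+f(z+1)(1+Dz)
\]
vertices.

The graph $W-E$ has at most $\max\{1,D|E|\}$ components. Therefore Statement 3 holds with $\eta=(z+2zb)(1+Dp)$.
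\end{proof}

\section{Ordering the vertices}\label{sec:order}

We now construct a scheme to which Lemma \ref{gluing} applies.

\begin{lemma}\label{scheme}
For all $q\ge3$, $t\ge3$ and $k\ge1$ there are positive integers $D,\theta,b,b'$ with the following property. Let $G$ be a $k$-shortcut graph over a graph with no $K_{q,t}$-minor and no $(I_{q-1}+P_t)$-minor. Then $G$ has a tree-decomposition of adhesion at most $\theta$ and a scheme, with subgraph $B$, such that
\begin{enumerate}
\item $B$ has maximum degree at most $D$, and $|\out(v)|\le q-1$ for every vertex $v$;
\item each component of $B$ has at most $b$ vertices with $|\out(v)|=q-1$; and
\item for each component $W$ of $B$, every bag contains at most $b'$ vertices of $W$ with $|\out(v)|\ge q-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $b$ and $\theta$ from Lemma \ref{common}. Take $C$ from Theorem \ref{sparse} for the class of $k$-shortcut graphs over $K_{q,t}$-minor free graphs. Define
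\[
N=(q+1)b,\qquad D=2C(q+1)(NC+1),\qquad b'=\theta+2^\theta b+(q-1)b.
\]
Fix a tree-decomposition of $G$ as in Theorem \ref{unbreakable}. For a vertex $v$, let $\tau(v)$ be the node closest to the root whose bag contains $v$.

We maintain a subgraph $R$ of $G$. Initially $R=G$ and $B$ has no edges. The words heavy and light refer to the current graph $R$ and the threshold $D$. We perform the following moves, in any order, for as long as possible.
\begin{itemize}
\item[(M1)] If an edge of $R$ has two light ends, transfer it from $R$ to $B$.
\item[(M2)] If a vertex has degree at most $q-3$ in $R$, delete it from $R$.
\item[(M3)] If a vertex $v$ has degree $q-2$ in $R$, and $N_R(v)$ is contained in the adhesion set of $\tau(v)$, delete $v$ from $R$.
\item[(M4)] Let $U$ be a set of $q-1$ heavy vertices, and let $K$ be a component of $G-U$ that meets $R$. If no edge of $R$ has both ends in $K$, delete all vertices of $V(K)\cap V(R)$ from $R$.
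\end{itemize}
Note that the component in (M4) is taken in the original graph $G$. Each move makes $R$ smaller, so the process stops.

\medskip
\noindent{\bf Claim 1:} When the process stops, $R$ has no vertices.

\noindent{\bf Proof of Claim 1:}
Suppose not. Since (M1) and (M2) do not apply, $R$ has minimum degree at least $q-2\ge1$, and all neighbors of a light vertex are heavy. In particular, $R$ has a heavy vertex.

We first show that if $N$ light vertices have the same neighborhood $U$ in $R$, then $|U|=q-1$. We have $|U|\ge q-2$, and $|U|\le q-1$ by Statement 1 of Lemma \ref{common}. Suppose that $|U|=q-2$. Let $v$ be one of the $N$ vertices, and let $u\in U$. As some bag contains both $u$ and $v$, one of $\tau(u),\tau(v)$ is an ancestor of the other. If $\tau(u)$ is a proper ancestor of $\tau(v)$, then $u$ is in the adhesion set of $\tau(v)$. Otherwise $v$ is in the bag of $\tau(u)$.

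By Statement 3 of Lemma \ref{common}, the second case occurs for at most $b$ vertices $v$ for each $u$. Since $N>(q-2)b$, there is a $v$ for which the first case occurs for every $u\in U$. Then (M3) applies to $v$, a contradiction. So $|U|=q-1$.

Apply Lemma \ref{twins} with $Y=V(R)$. By what we just proved, there are a set $U$ of $q-1$ heavy vertices and a component $K$ of $G-U$ that meets $R$. Choose such a pair with $|V(K)|$ minimum. Since (M4) does not apply, some edge of $R$ lies in $K$, so $K$ contains a heavy vertex.

Now apply Lemma \ref{twins} with $Y=V(K)\cap V(R)$, noting that $N_R(Y)\subseteq U$. We obtain $N$ light vertices in $K$ with the same neighborhood $U'$, which consists of $q-1$ heavy vertices. By Statement 2 of Lemma \ref{common}, these $N$ vertices meet at least $q+1$ components of $G-U'$.

At most $q-1$ of these components contain a vertex of $U$. So two of them avoid $U$ and meet $K$, and hence are contained in $K$. Either of the two contradicts the minimality of $K$.
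$\Box$
\medskip

Order the vertices by their time of deletion, breaking ties within a move (M4) arbitrarily. Then $\out(v)$ is the neighborhood of $v$ in $R$ just before its deletion, so $|\out(v)|\le q-1$. A vertex acquires edges of $B$ only after it has become light, and at that time it has at most $D$ edges left in $R$. This proves Statement 1.

\medskip
\noindent{\bf Claim 2:} For each component $W$ of the final graph $B$, at most one move (M4) deletes vertices of $W$. If there is such a move, with associated pair $(U,K)$, then $W\subseteq K$.

\noindent{\bf Proof of Claim 2:}
Consider the first such move. Degrees in $R$ never increase, so the vertices of $U$ have been heavy throughout, and have no edges of $B$ at this time. After the move, $R$ has no vertex of $K$, so no edge incident with $K$ enters $B$ later.

Every edge of $G$ leaving $K$ ends in $U$. Thus no edge of the final graph $B$ leaves $K$, and $W\subseteq K$. In particular, no vertex of $W$ survives this move.
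$\Box$
\medskip

Let $W$ be a component of $B$. A vertex of $W$ with $|\out(v)|=q-1$ is deleted by the move in Claim 2, and is a common neighbor of $U$ in $K$. So Statement 2 follows from Statement 2 of Lemma \ref{common}.

Finally, fix a node $x$, and consider the vertices $v$ of $W$ in its bag with $|\out(v)|\ge q-2$. At most $\theta$ of them are in the adhesion set of $x$. The others satisfy $\tau(v)=x$ and are deleted by (M3) or (M4).

In the case of (M3), the set $\out(v)$ is one of at most $2^\theta$ subsets of size $q-2$ of the adhesion set of $x$. In the case of (M4), it contains one of the $q-1$ subsets of size $q-2$ of the set $U$ in Claim 2. By Statement 3 of Lemma \ref{common}, each of these subsets has at most $b$ common neighbors in the bag. The total is at most $b'$, which proves Statement 3.
\end{proof}

\section{Applications to clustered coloring}\label{sec:app}

We begin with the result that needs no gluing.

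\begin{proof}[Proof of Theorem \ref{sd_intro}]
Take $C$ from Theorem \ref{sparse}, and let $D=2C(tC+1)$. Let $G\in\F$ have no $K_{s,t}$ subgraph. Starting with $R=G$, repeatedly transfer an edge with two light ends from $R$ to $B$, or delete a vertex of degree at most $s-1$ in $R$.

If this stopped while $R$ still had a vertex, then Lemma \ref{twins}, with $q=0$, $N=t$ and $Y=V(R)$, would give $t$ vertices with the same neighborhood. That neighborhood has size at least $s$, which is impossible. So the order of deletion gives a scheme in which $B$ has maximum degree at most $D$ and $|\out(v)|\le s-1$ for all $v$.

Since $B\in\F$, we may apply Lemma \ref{ostrand} to $B$ with $m=s+d$ and $\ell=1$. Every vertex is in at least $s$ of the resulting sets. The components that these sets induce in $B$ have bounded weak diameter in a graph of bounded degree, and so have bounded size. Lemma \ref{greedy} completes the proof.
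\end{proof}

Next we prove the main result.

\begin{proof}[Proof of Theorem \ref{main_intro}]
Increasing $t$ weakens the hypothesis, so we may assume $t\ge3$. Let $G$ be a $k$-shortcut graph over $H$. Take the constants, the tree-decomposition and the scheme given by Lemma \ref{scheme}.

Let $W$ be a component of $B$. It is a $k$-shortcut graph over $H$ of maximum degree at most $D$. By Lemma \ref{coverable}, it is $(q,f)$-coverable for a function $f$ depending only on $q,t,k$. Restrict the tree-decomposition to $W$, and let
\[
M=\{v\in V(W):|\out(v)|\ge q-2\}.
\]
Each bag contains at most $b'$ vertices of $M$. So Lemma \ref{gluing} gives sets $S_1,\dots,S_q\subseteq V(W)$ that induce components of size at most some $\eta_0=\eta_0(q,t,k)$.

Add to every $S_i$ the at most $b$ vertices of $W$ with $|\out(v)|=q-1$. The induced components now have at most $\eta=b(1+D\eta_0)$ vertices. Moreover:
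\begin{itemize}
\item a vertex with $|\out(v)|\le q-3$ is in at least $q-2$ of the sets;
\item a vertex with $|\out(v)|=q-2$ is in at least $q-1$ of the sets;
\item a vertex with $|\out(v)|=q-1$ is in all $q$ sets.
\end{itemize}
For each $i$, take the union of the sets $S_i$ over all components $W$ of $B$. By Lemma \ref{greedy}, $G$ is $q$-colorable with clustering $\eta$.
\end{proof}

It remains to check the excluded minors in each of the applications.

\begin{proof}[Proof of Theorem \ref{hadwiger_intro}]
Contracting a matching of size $h-1$ in $K_{h-1,h}$ gives $K_h$. In $I_{h-2}+P_h$, contracting a matching between the $h-2$ added vertices and the first $h-2$ vertices of the path also gives $K_h$. Hence Theorem \ref{main_intro} applies with $q=h-1$ and $t=h$.

For the lower bound, every $K_h$-minor free graph is a $k$-shortcut graph over itself, and these graphs need $h-1$ colors \cite{ekkos}.
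\end{proof}

\begin{proof}[Proof of Theorem \ref{gk_intro} and Corollary \ref{map_intro}]
By Euler's formula, a graph of Euler genus at most $g$ has no $K_{3,2g+3}$-minor. Both $K_{4,2g+3}$ and $I_3+P_{2g+3}$ contain $K_{3,2g+3}$. So Theorem \ref{main_intro} applies to shortcut graphs over such graphs, with $q=4$ and $t=2g+3$.

Given a $(g,k)$-planar drawing of $G$, let $H$ be the underlying simple graph of the embedded graph obtained by placing a new vertex at each crossing. Each edge of $G$ yields a path of length at most $k+1$ in $H$. Each new vertex lies on at most two of these paths, and no old vertex is internal to any of them. Thus $G$ is a $(k+2)$-shortcut graph over $H$, and is 4-colorable with clustering bounded in terms of $g$ and $k$. Three colors do not suffice even for planar graphs \cite{adov,kmrv}. This proves Theorem \ref{gk_intro}.

For a $(g,d)$-map graph $G$, let $H$ be the incidence graph between the chosen faces and the vertices of the embedded graph. It has Euler genus at most $g$. Each edge of $G$ corresponds to a path of length two in $H$, and each vertex of $H$ is the middle of at most $\binom d2$ of these paths. So $G$ is a $\max\{2,d^2\}$-shortcut graph over $H$, and Corollary \ref{map_intro} follows.
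\end{proof}

\end{document}
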